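\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\oo}{\omega_1}
\newcommand{\oot}{\omega_2}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\setm}{\setminus}
\newcommand{\subs}{\subseteq}

\title[A shorter way to force an initially $\oo$-compact space]
{A shorter way to force a Fr\'echet--Urysohn, initially $\oo$-compact,
non-compact space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Juh\'asz and Soukup: if CH holds and
there is a $\Delta$-function, then a c.c.c.\ forcing adds a normal, locally
compact, 0-dimensional, Fr\'echet--Urysohn space of size $\oot$ that is
initially $\oo$-compact but not compact, and in which every closed set or its
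complement has size at most $\oo$. The continuum can be any
$\lambda=\lambda^\omega>\oo$.
\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{initially $\oo$-compact} if each of its open covers of size at
most $\oo$ has a finite subcover. Van Douwen and Dow asked whether a regular,
countably tight space with this property must be compact. The answer is yes
under CH, as they noticed, and under PFA, by Fremlin and Nyikos; see \cite{JS}
for the history. Rabus \cite{Ra} obtained a consistent counterexample by
modifying the forcing of Baumgartner and Shelah \cite{BS}.

Juh\'asz and Soukup \cite{JS} then forced a counterexample from CH and an
arbitrary $\Delta$-function, and made it Fr\'echet--Urysohn by a further
iteration. Later work went after stronger properties. First countable examples
were found by Koszmider \cite{Ko} and by Juh\'asz, Koszmider and Soukup
\cite{JKS}. Dow \cite{Do} used Neeman's side conditions to get examples
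together with Martin's Axiom. Brech and Koszmider \cite{BK} made the space of
\cite{JS} hereditarily separable. As far as we know, \cite{JS} still has the
most direct proof of the theorem in our abstract.

Theorems \ref{tm:main} and \ref{tm:FU} below give a space with all the
properties in \cite[Theorems 2.4 and 3.9]{JS}, from the same hypotheses. We
keep the plan of forcing compact open sets $H(\alpha)$ with
$\max H(\alpha)=\alpha$ by finite approximations. Two changes remove most of
the work.

The main change is a stronger ordering of the conditions, clause (E2) of
Definition \ref{df:poset}. The hard point in \cite{JS} is countable
compactness. It is proved there with the Erd\H os--Rado theorem, a closure
operation, pressing down, auxiliary points added to a condition, and a long
case analysis. With (E2), a single substitution (Lemma \ref{lm:move}) suffices,
and it applies to every condition without preparation. The price is Lemma
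\ref{lm:F}, which keeps the stronger ordering c.c.c.

The second change is that convergent sequences are added by a product instead
of an iteration. Each countable set then lies in an extension by a poset of
size at most $\oo$, and such posets are easily seen to be harmless. This
replaces the theory of ``nice'' iterations in \cite[Section 3]{JS}. In
addition, we record for each point the sets $H(\alpha)$ that contain it, rather
than the other way round. This makes compactness immediate and shortens the
c.c.c.\ argument. Our proofs use only textbook facts about forcing \cite{Ku},
elementary submodels and compactness.

We begin with the combinatorial hypothesis.

\begin{definition}[\cite{BS}]\label{df:delta}
Let $f:[\oot]^2\to[\oot]^{\le\omega}$ satisfy
$f\{\alpha,\beta\}\subs\min\{\alpha,\beta\}$. Finite sets $x,y\subs\oot$ are
\emph{good} if for all $\alpha\in x\cap y$, $\beta\in x\setm y$ and
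$\gamma\in y\setm x$:
\begin{enumerate}
\item[(a)] if $\alpha<\beta,\gamma$, then $\alpha\in f\{\beta,\gamma\}$;
\item[(b)] if $\alpha<\beta$, then $f\{\alpha,\gamma\}\subs f\{\beta,\gamma\}$;
\item[(c)] if $\alpha<\gamma$, then $f\{\alpha,\beta\}\subs f\{\beta,\gamma\}$.
\end{enumerate}
If each uncountable subset of $[\oot]^{<\omega}$ has two distinct members that
are good, $f$ is called a \emph{$\Delta$-function}.
\end{definition}

The existence of a $\Delta$-function is consistent with CH \cite{BS}. We use
these two assumptions only through the next lemma.

\begin{lemma}\label{lm:F}
If CH holds and there is a $\Delta$-function, then there is
$F:\oot\times\oot\to[\oot]^{\le\omega}$ with the following properties.
\begin{enumerate}
\item[(F1)] $F(\xi,\delta)\subs\xi$, and $F(\xi,\delta)=\{\delta\}$ if
$\delta<\xi$.
\item[(F2)] If $a_i$ $(i<\oo)$ are finite subsets of $\oot$, any two of which
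have intersection $D$, then there are $i\ne j$ such that
\begin{equation}\tag{$*$}
\begin{gathered}
F(\xi,\delta)\subs F(\xi,\eta)\quad\text{whenever}\\
\delta\in D,\quad \xi\in a_i\setm D,\quad \eta\in a_j,\quad
\delta\le\eta,\quad \xi<\eta,
\end{gathered}
\end{equation}
and the same holds with $i$ and $j$ interchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a $\Delta$-function $f$, let $F(\xi,\delta)$ be $f\{\xi,\delta\}$ if
$\xi<\delta$, empty if $\xi=\delta$, and $\{\delta\}$ if $\delta<\xi$. If $a_i$
and $a_j$ are good, then \ref{df:delta}(a) and (c) give $(*)$ for
$\eta\notin D$. To cover $\eta\in D$ we pass to a subset of $\oot$.

Let $S$ be the set of ordinals $M\cap\oot$, where $M\prec H_{\omega_3}$ has size
$\oo$, contains $F$, and is closed under countable sequences. By CH, $S$ is
unbounded in $\oot$. We claim that if $\delta<\eta=M\cap\oot\in S$, then the set
\[
N(\delta,\eta)=\{\xi<\eta: F(\xi,\delta)\not\subs F(\xi,\eta)\}
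\]
is countable. If not, choose $\xi_j,\eta_j<\eta$ for $j<\oo$ as follows. Take
$\xi_j\in N(\delta,\eta)$ different from $\delta$ and from all earlier choices.
The sequence of choices made so far is in $M$. The ordinal $\eta$ lies above
$\delta$ and all these choices, and $F(\xi_i,\delta)\not\subs F(\xi_i,\eta)$
for all $i\le j$. By elementarity some $\eta_j<\eta$ has the same properties.
Now for $i<j$ the triples $\{\delta,\xi_i,\eta_i\}$ and
$\{\delta,\xi_j,\eta_j\}$ meet in $\{\delta\}$, and $(*)$ fails for
$\delta,\xi_i,\eta_j$. So no two of these triples are good, a contradiction.

Suppose that the sets $a_i$ in (F2) are subsets of $S$. Discard the countably
many $i$ for which $a_i\setm D$ meets some $N(\delta,\eta)$ with $\delta<\eta$
in $D$. Then $(*)$ holds for $\eta\in D$. Two of the remaining sets are good
(trivially so if two are equal), and goodness is symmetric, so these two
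satisfy (F2). Finally, restrict $F$ to $S\times S$, intersect its values with
$S$, and identify $S$ with $\oot$ by the increasing enumeration.
\end{proof}

We next isolate the two properties that will be forced. Call a space
\emph{balanced} if, for any points $z_i$ and clopen sets $W_i$ $(i<\oo)$, there
are $i\ne j$ such that
\[
z_i\in W_j\iff z_j\in W_i.
\]
The following is Arhangel'ski\u\i's free sequence argument \cite{Ar}.

\begin{lemma}\label{lm:tight}
A balanced, compact, 0-dimensional Hausdorff space is countably tight.
\end{lemma}

\begin{proof}
Given a set $A$, let $A'$ be the union of the closures of its countable
subsets, and suppose $z\in\overline A\setm A'$. Countable subsets of $A'$ have
their closures in $A'$, so $A'$ is countably compact. For $j<\oo$ choose a
clopen set $W_j\supseteq\{z_i:i<j\}$ with $z\notin W_j$, and then a point
$z_j\in A'\setm\bigcup_{i\le j}W_i$. This point exists: as $z\in\overline A$,
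finitely many $W_i$ cannot cover $A'$, and hence countably many cannot. For
$i<j$ we get $z_i\in W_j$ and $z_j\notin W_i$, a contradiction.
\end{proof}

We write $\infty$ for $\oot$ when it is regarded as a point. The second
property concerns a topology on $\oot\cup\{\infty\}$:
\begin{enumerate}
\item[(T)] if $Y\subs\oot$ is countable and $\infty\in\overline Y$, then
$\overline Y\supseteq[\delta,\oot)$ for some $\delta<\oot$.
\end{enumerate}
A set $[\delta,\oot)$ with $\delta<\oot$ will be called a \emph{tail}.

\begin{lemma}\label{lm:top}
Let $Z=\oot\cup\{\infty\}$ carry a countably tight compact Hausdorff topology
that satisfies {\rm(T)} and makes all initial segments open. Let $X$ be the
subspace $\oot$. Then every closed subset of $X$ either is compact and bounded
in $\oot$, or contains a tail. Moreover, $X$ is locally compact, normal,
initially $\oo$-compact and not compact.
\end{lemma}

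\begin{proof}
$X$ is open in $Z$, so it is locally compact. The proper initial segments form
an open cover of $X$, so compact subsets of $X$ are bounded and $X$ is not
compact. If $C$ is closed in $X$ and not compact, then $\infty$ is in the
closure of $C$, hence of a countable subset of $C$. By (T), $C$ contains a
tail.

So one of any two disjoint closed subsets of $X$ is compact, and normality
follows from regularity. Finally, take at most $\oo$ closed subsets of $X$ with
the finite intersection property. Either one of them is compact, or they all
contain a common tail. In both cases they have a common point.
\end{proof}

\section{Forcing the space}\label{sc:forcing}

Fix $F$ as in Lemma \ref{lm:F}, and put $\min\emptyset=\infty$. A \emph{table}
on a finite set $a\subs\oot$ is a family $p$ of subsets of $a$, called
\emph{rows}, such that for each $x\in a\cup\{\infty\}$ exactly one row has
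minimum $x$. We denote this row by $p(x)$ and write $a^p=a$. The row $p(x)$ is
meant to list those $\alpha\in a$ for which $x\in H(\alpha)$.

Let $p\rest b=\{s\cap b:s\in p\}$. For $\xi\in a^p$ and $\eta<\oot$ let
\[
u^p(\xi,\eta)=\{s\in p:\xi\in s\text{ and }s\cap F(\xi,\eta)=\emptyset\}.
\]
By (F1), $p(\xi)\in u^p(\xi,\eta)$. We say that sets \emph{agree on} $b$ if
they all have the same intersection with $b$.

\begin{definition}\label{df:poset}
$P$ is the set of tables $p$ such that
\begin{enumerate}
\item[(C)] for all $\xi,\eta\in a^p$, the rows in $u^p(\xi,\eta)$ agree on
$\{\eta\}$.
\end{enumerate}
For any tables $p$ and $q$, put $q\le p$ if $a^q\supseteq a^p$ and
\begin{enumerate}
\item[(E1)] $q\rest a^p\subs p$;
\item[(E2)] if $\xi\in a^q\setm a^p$, $\eta\in a^p$ and $\xi<\eta$, then the
rows in $u^q(\xi,\eta)$ agree on $a^p\cap(\eta+1)$.
\end{enumerate}
\end{definition}

Clause (C) is our form of the covering requirement in \cite[Definition 2.1]{JS}.
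By (F1) it holds automatically when $\eta\le\xi$. Clause (E1) gives
$q(x)\cap a^p=p(x)$ for $x\in a^p$, and also
\begin{equation}\label{eq:trace}
\text{if $\xi\in a^p$ and $s\in u^q(\xi,\eta)$, then }
s\cap a^p\in u^p(\xi,\eta).
\end{equation}

\begin{lemma}\label{lm:basic}
\leavevmode
\begin{enumerate}
\item[(a)] The relation $\le$ is transitive.
\item[(b)] If $p,p'\in P$ and $r\le p,p'$ is a table on $a^p\cup a^{p'}$, then
$r\in P$.
\item[(c)] For each $\alpha<\oot$, the conditions $p$ with $\alpha\in a^p$ are
dense.
\item[(d)] If $t\in P$ and $\delta<\oot$, then $t\rest\delta\in P$. If moreover
$t\le v$ and $a^v\subs\delta$, then $t\rest\delta\le v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $t\le q\le p$. Clause (E1) for $t$ and $p$ is clear. For
$\xi\notin a^q$, (E2) follows from $t\le q$. For $\xi\in a^q\setm a^p$ it
follows from \eqref{eq:trace} and $q\le p$.

(b) Let $\xi<\eta$ be in $a^r$, say $\eta\in a^p$. If $\xi\in a^p$, use
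\eqref{eq:trace} and (C) for $p$. Otherwise use (E2).

(c) If $\alpha\notin a^p$, then the table $p\cup\{\{\alpha\}\}$ extends both $p$
and the condition $\{\emptyset,\{\alpha\}\}$, since $\{\alpha\}$ is its only row
containing $\alpha$. Apply (b).

(d) $t\rest\delta$ is a table on $a^t\cap\delta$. For $\xi\in a^t\cap\delta$ we
have $\{\xi\}\cup F(\xi,\eta)\subs\delta$, so
$u^{t\rest\delta}(\xi,\eta)=\{s\cap\delta:s\in u^t(\xi,\eta)\}$. Thus (C), (E1)
and (E2) are inherited from $t$.
\end{proof}

\begin{definition}\label{df:space}
Let $G$ be $P$-generic over $V$. Put $s_\infty=\emptyset$ and, for $x<\oot$,
\[
s_x=\bigcup\{p(x):p\in G,\ x\in a^p\}.
\]
For $\alpha<\oot$ let $H(\alpha)=\{x:\alpha\in s_x\}$. Let $Z$ be
$\oot\cup\{\infty\}$ with the topology generated by the sets $H(\alpha)$ and
their complements, and let $X$ be its subspace $\oot$.
\end{definition}

We have $\min s_x=x$, so $\max H(\alpha)=\alpha$ and all initial segments of $Z$
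are open. In particular, $X$ is right separated. Since $G$ is directed, for
$p\in G$ the set $s_x\cap a^p$ is always a row of $p$. It equals $p(x)$ when
$x\in a^p\cup\{\infty\}$.

\begin{lemma}\label{lm:compact}
$Z$ is a compact, 0-dimensional Hausdorff space, both in $V[G]$ and in any
forcing extension of $V[G]$.
\end{lemma}

\begin{proof}
The map $x\mapsto s_x$ embeds $Z$ into the closed subset
\[
\{s\subs\oot: s\cap a^p\in p\text{ for all }p\in G\}
\]
of the Cantor cube $2^{\oot}$. It is onto this set. Indeed, if $s$ is in the set
and $x=\min s$, then $s\cap a^p=p(x)$ for all $p\in G$ with
$x\in a^p\cup\{\infty\}$, so $s=s_x$.
\end{proof}

The clopen sets $W^p(x)=\{y\in Z:s_y\cap a^p=p(x)\}$, where $p\in G$ and
$x\in a^p\cup\{\infty\}$, form a neighbourhood base at $x$. By compactness,
every clopen set has the form $\{y:s_y\cap a^p\in w\}$ with $p\in G$ and
$w\subs p$. Here $p$ can be replaced by any stronger member of $G$, with a
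suitable new $w$.

\begin{theorem}\label{tm:main}
Assume that CH holds and there is a $\Delta$-function. Then $P$ is a c.c.c.\
poset of size $\oot$, and in $V[G]$ the space $X$ is 0-dimensional, right
separated and locally compact, and satisfies the following.
\begin{enumerate}
\item[(i)] $X$ is countably tight.
\item[(ii)] For each $A\in[X]^{\oo}$ there is $\alpha<\oot$ with
$|A\cap H(\alpha)|=\oo$.
\item[(iii)] Each closed subset of $X$ is compact or contains a tail.
\end{enumerate}
Moreover, $X$ is normal, initially $\oo$-compact and not compact, and each open
or closed $A\subs X$ has $|A|\le\oo$ or $|X\setm A|\le\oo$.
\end{theorem}

The proof consists of two amalgamations. The first is the symmetric
amalgamation of \cite{Ra} and \cite{JS}, written in terms of rows. The new point
is that it respects (E2).

\begin{lemma}\label{lm:amalg}
Let $p_i\in P$ $(i<\oo)$ be such that any two of the sets $a_i=a^{p_i}$ have
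intersection $D$. Write $d(s)=\min(s\cap D)$. Then there are $i\ne j$ and a
condition $r\le p_i,p_j$ such that
\[
r(x)\cap a_j=p_j\bigl(d(p_i(x))\bigr)\quad\text{for all }x\in a_i\cup\{\infty\},
\]
and the same holds with $i$ and $j$ interchanged.
\end{lemma}

\begin{proof}
After thinning out, we may assume that for all $\delta,\eta\in D$ we have
$a_i\cap F(\delta,\eta)\subs D$ and the set $p_i(\delta)\cap D$ does not depend
on $i$. Take $i\ne j$ from (F2), and write $p,p',a,a'$ for $p_i,p_j,a_i,a_j$.
First we show that
\begin{equation}\label{eq:root}
s\cap D=p(d(s))\cap D=p'(d(s))\cap D\quad\text{for all }s\in p\cup p'.
\end{equation}
Say $s\in p$ and $\delta=d(s)$; the case $\delta=\infty$ is trivial. For
$\eta\in D$ we have $s\cap F(\delta,\eta)\subs s\cap D\cap\delta=\emptyset$. So
$s$ and $p(\delta)$ both lie in $u^p(\delta,\eta)$, and they agree on
$\{\eta\}$ by (C). This proves \eqref{eq:root}.

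Now put
\[
r=\{s\cup p'(d(s)):s\in p\}\ \cup\ \{s\cup p(d(s)):s\in p'\}.
\]
A row $s\cup p'(d(s))$ of the first kind has the same minimum as $s$. By
\eqref{eq:root} it meets $a$ in $s$ and $a'$ in $p'(d(s))$. Rows of the second
kind behave symmetrically. For $x\in D\cup\{\infty\}$, both kinds give the same
row $p(x)\cup p'(x)$ with minimum $x$. Hence $r$ is a table on $a\cup a'$ that
satisfies (E1) for $p$ and $p'$, and the equations of the lemma hold. By
symmetry and Lemma \ref{lm:basic}(b), it remains to check (E2) for $r\le p'$.

Let $\xi\in a\setm D$, $\eta\in a'$, $\xi<\eta$ and $t\in u^r(\xi,\eta)$. By
$(*)$,
\begin{equation}\label{eq:all}
t\in u^r(\xi,\delta)\quad\text{for all }\delta\in D\cap(\eta+1).
\end{equation}
In particular, $t\cap D\cap\xi=\emptyset$ by (F1). So $t$ is not of the second
kind, for otherwise $\xi\in p(d(s))$ and then $d(s)\in t\cap D\cap\xi$. Thus
$t=s\cup p'(d(s))$ with $s=t\cap a$. By \eqref{eq:all}, \eqref{eq:trace} and
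(C), the rows $s$ and $p(\xi)$ agree on $D\cap(\eta+1)$. So $d(s)$ and
$d(p(\xi))$ are equal or both greater than $\eta$. Either way,
\[
t\cap a'\cap(\eta+1)=p'(d(s))\cap(\eta+1)=p'\bigl(d(p(\xi))\bigr)\cap(\eta+1),
\]
and the last set does not depend on $t$.
\end{proof}

\begin{corollary}\label{cr:ccc}
$P$ is c.c.c., and $Z$ is balanced in $V[G]$.
\end{corollary}

\begin{proof}
The first assertion follows from Lemma \ref{lm:amalg} and the $\Delta$-system
lemma. Suppose that $p$ forces $\dot z_i,\dot W_i$ $(i<\oo)$ to be a
counterexample to the second. Choose $p_i\le p$, $x_i\in a^{p_i}\cup\{\infty\}$
and $w_i\subs p_i$ with
\[
p_i\Vdash\ \dot z_i=x_i\ \text{ and }\
\dot W_i=\{y:\dot s_y\cap a^{p_i}\in w_i\}.
\]
Thin out so that the sets $a^{p_i}$ form a $\Delta$-system with root $D$, and so
that neither $\delta=d(p_i(x_i))$ nor the truth value of
``$p_i(\delta)\in w_i$'' depends on $i$. Take $i,j,r$ from Lemma
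\ref{lm:amalg}. Then $r$ forces
\[
\dot z_i\in\dot W_j\iff p_j(\delta)\in w_j\iff p_i(\delta)\in w_i
\iff\dot z_j\in\dot W_i,
\]
a contradiction.
\end{proof}

The second amalgamation moves points from a neighbourhood of $\infty$ into a
neighbourhood of $\gamma$, and changes nothing below $\delta$. The idea of such
a move comes from \cite[Lemma 2.16]{JS}, where it requires a specially prepared
condition. Clause (E2) makes it always available.

\begin{lemma}\label{lm:move}
Let $t\le p$ be conditions, $\gamma\in a^p$ and $\delta\le\gamma$. There is a
condition $r\le p,\ t\rest\delta$ such that $r(y)\cap a^p=p(\gamma)$ for every
$y\in a^t\cap\delta$ with $t(y)\cap a^p=\emptyset$.
\end{lemma}

\begin{proof}
Define $\varphi:p\to p$ by
\[
\varphi(w)=
\begin{cases}
w&\text{if }w\cap\delta\ne\emptyset,\\
p(\gamma)&\text{if }w\cap\delta=\emptyset.
\end{cases}
\]
Then $\varphi(w)\cap\delta=w\cap\delta$. Also, for each $\eta$,
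\begin{equation}\label{eq:phi}
\varphi(w)\cap(\eta+1)\text{ is determined by }w\cap(\eta+1).
\end{equation}
Indeed, for $\eta<\delta$ these two sets are equal, and for $\eta\ge\delta$ the
second one shows which case of the definition applies.

For $s\in t$ let $s^*=(s\cap\delta)\cup\varphi(s\cap a^p)$. Then
$s^*\cap\delta=s\cap\delta$ and $s^*\cap a^p=\varphi(s\cap a^p)$. Hence
\[
r=\{s^*:s\in t,\ \min s<\delta\}\ \cup\ \{w\in p:\min w\ge\delta\}
\]
is a table on $(a^t\cap\delta)\cup a^p$ that satisfies (E1) for $p$ and for
$t\rest\delta$, and its rows $r(y)=t(y)^*$ are as required.

Clause (E2) for $r\le t\rest\delta$ is vacuous, as all new points are at least
$\delta$. To check it for $r\le p$, let $\xi\in a^r\setm a^p$, $\eta\in a^p$ and
$\xi<\eta$. Then $\xi<\delta$, so each row in $u^r(\xi,\eta)$ is $s^*$ for some
$s\in u^t(\xi,\eta)$. These rows $s$ agree on $a^p\cap(\eta+1)$, by (E2) for
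$t\le p$. By \eqref{eq:phi}, so do the rows $s^*$. Finally, $r\in P$ by Lemma
\ref{lm:basic}(b).
\end{proof}

\begin{corollary}\label{cr:tail}
$Z$ satisfies {\rm(T)} in $V[G]$.
\end{corollary}

\begin{proof}
Let $Y\subs\oot$ be countable with $\infty\in\overline Y$. By the c.c.c.\ and
Lemma \ref{lm:basic}(c), $Y$ has a name $\dot Y$ consisting of countably many
pairs $\langle\check y,v\rangle$ with $y\in a^v$. Fix $\delta<\oot$ such that
$a^v\subs\delta$ for all these $v$.

Suppose that some $\gamma\in[\delta,\oot)$ is not in $\overline Y$. Then some
$p\in G$ with $\gamma\in a^p$ forces $\dot Y\cap W^p(\gamma)=\emptyset$. Pick
$y\in Y\cap W^p(\infty)$, then $v\in G$ with
$\langle\check y,v\rangle\in\dot Y$, and then $t\in G$ with $t\le p,v$. We have
$y\in a^t\cap\delta$ and $t(y)\cap a^p=\emptyset$. Let $r$ be given by Lemma
\ref{lm:move}. It forces $y\in W^p(\gamma)$. It also forces $y\in\dot Y$, since
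$r\le t\rest\delta\le v$ by Lemma \ref{lm:basic}(d). This contradicts $r\le p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Clearly $|P|=\oot$. By Corollary \ref{cr:ccc}, $P$ preserves cardinals and $Z$
is balanced. So $Z$ is countably tight by Lemmas \ref{lm:compact} and
\ref{lm:tight}. By Corollary \ref{cr:tail}, Lemma \ref{lm:top} applies, and it
gives all the remaining assertions except (ii). For (ii), let $\alpha\in X$ be a
complete accumulation point of $A$, which exists by initial $\oo$-compactness.
\end{proof}

\section{Making the space Fr\'echet--Urysohn}\label{sc:FU}

We now force over $V_1=V[G]$. By Lemma \ref{lm:compact}, $Z$ stays compact, so
it gains no new clopen sets. The closure of a set is the same in all extensions
that contain the set. As the proof of Theorem \ref{tm:main} shows, $X$ keeps
all its listed properties in any c.c.c.\ extension in which $Z$ is still
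balanced and satisfies (T). The two preservation arguments we need are of a
standard kind; for the first, compare \cite[Theorem 3.1]{JS}.

\begin{lemma}\label{lm:K}
$Z$ remains balanced after forcing over $V_1$ with a poset that has property K.
\end{lemma}

\begin{proof}
Suppose that $r$ forces $\dot z_i,\dot W_i$ $(i<\oo)$ to be a counterexample.
Choose $r_i\le r$ deciding $\dot z_i=z_i$ and $\dot W_i=W_i$. By property K we
may assume that the $r_i$ are pairwise compatible. In $V_1$ there are $i\ne j$
with $z_i\in W_j\iff z_j\in W_i$, and a common extension of $r_i$ and $r_j$
gives a contradiction.
\end{proof}

\begin{lemma}\label{lm:small}
$Z$ still satisfies {\rm(T)} after forcing over $V_1$ with a c.c.c.\ poset of
size at most $\oo$.
\end{lemma}

\begin{proof}
Let $r_0$ force that $\dot Y\subs\oot$ is countable and has $\infty$ in its
closure. For $r\le r_0$ let
\[
Y_r=\{y<\oot:\text{some extension of $r$ forces }y\in\dot Y\}.
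\]
This set is countable by the c.c.c., and $\infty\in\overline{Y_r}$ because $r$
forces $\dot Y\subs Y_r$. There are at most $\oo$ such sets, so by (T) in $V_1$
their closures contain a common tail $[\delta,\oot)$. If $W$ is a clopen
neighbourhood of a point of this tail, then $W$ meets every $Y_r$. So the
conditions forcing $W\cap\dot Y\ne\emptyset$ are dense below $r_0$. Thus $r_0$
forces that the closure of $\dot Y$ contains $[\delta,\oot)$.
\end{proof}

Convergent sequences are added by the usual Mathias-type poset, as in
\cite[Definition 3.5]{JS}. No iteration is needed, because the poset for a set
$B$ also serves the subsets of $B$ that other factors add.

\begin{definition}\label{df:Q}
For a countable $B\subs\oot$ and $\alpha<\oot$, let $Q(B,\alpha)$ consist of the
pairs $\langle c,U\rangle$ where $c\subs B$ is finite and $U$ is clopen with
$\alpha\in U\subs H(\alpha)$. Put $\langle c',U'\rangle\le\langle c,U\rangle$ if
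$c'\supseteq c$, $U'\subs U$ and $c'\setm c\subs U$.
\end{definition}

This poset is $\sigma$-centered, since finitely many conditions with the same
$c$ have a common extension. The sets $H(\beta)$ with $\beta\le\alpha$ separate
the points of the compact space $H(\alpha)$, so their traces generate its
clopen algebra. Hence $|Q(B,\alpha)|\le\oo$.

\begin{theorem}\label{tm:FU}
Assume that in $V$ CH holds, there is a $\Delta$-function, and
$\lambda=\lambda^\omega>\oo$. Then $V[G]$ has a c.c.c.\ extension in which $X$
is Fr\'echet--Urysohn and has all the properties listed in Theorem
\ref{tm:main}, and in which $2^\kappa=(\lambda^\kappa)^V$ for every infinite
cardinal $\kappa$.
\end{theorem}

\begin{proof}
In $V_1$, let $R$ be the finite support product of $\lambda$ copies of Cohen
forcing and of $\oo$ copies of $Q(B,\alpha)$ for each $\alpha<\oot$ and each
$B\in([\oot]^\omega)^V$. There are $\lambda$ factors, each $\sigma$-centered and
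of size at most $\oo$. So $|R|=\lambda$ and $R$ has property K. Let $J$ be
$R$-generic over $V_1$. For a set $I\in V_1$ of coordinates, let $J_I$ be the
induced generic filter on the subproduct $R_I$.

By Lemma \ref{lm:K}, $Z$ is balanced in $V_1[J]$. By the c.c.c., each countable
$Y\subs\oot$ in $V_1[J]$ lies in $V_1[J_I]$ for some countable $I$. As
$|R_I|\le\oo$, Lemma \ref{lm:small} shows that (T) holds for $Y$. So $X$ has all
the properties listed in Theorem \ref{tm:main}.

Now let $A\subs X$ and $\alpha\in X$ with $\alpha\in\overline A\setm A$. By
countable tightness we may take $A$ to be countable. By the c.c.c.\ of
$P*\dot R$ there is $B\in([\oot]^\omega)^V$ with $A\subs B$. Take a countable
$I$ with $A\in V_1[J_I]$, and a coordinate outside $I$ whose factor is
$Q(B,\alpha)$. The filter on this coordinate is generic over $V_1[J_I]$. Let $C$
be the union of the finite sets $c$ occurring in it.

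Any condition $\langle c,U\rangle$ can be extended by shrinking $U$ into a given
clopen neighbourhood of $\alpha$. So each neighbourhood of $\alpha$ contains all
but finitely many points of $C$. Any condition can also be extended by adding to
$c$ a new point of the infinite set $A\cap U$. So $C\cap A$ is infinite, and it
is a sequence in $A$ converging to $\alpha$. Thus $X$ is Fr\'echet--Urysohn.

Finally, $P$ and $R$ are c.c.c.\ and have size at most $\lambda$, so counting
names gives $2^\kappa\le(\lambda^\kappa)^V$ in $V_1[J]$. The Cohen factors give
$2^\omega\ge\lambda$, and hence
$2^\kappa=(2^\omega)^\kappa\ge(\lambda^\kappa)^V$.
\end{proof}

In particular, take a ground model with CH, a $\Delta$-function and
$2^{\oo}>\oot$, and let $\lambda=\oot$. We recover the conclusion of \cite{JS}
that a counterexample to the question of van Douwen and Dow can exist when
$2^\omega<2^{\oo}$.

\end{document}
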